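\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bL}{\mathbf{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OG}{\mathrm{OG10}}
\newcommand{\bO}{\mathrm{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}

\title[Non-symplectic automorphisms of O'Grady's tenfolds]{A short proof of the classification of non-symplectic automorphisms of prime order of O'Grady's tenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

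\begin{abstract}
We give a short proof of the classification, due to Billi and Grossi, of the invariant and coinvariant lattices of non-symplectic automorphisms of prime order of manifolds of $\OG$ type. The proof works directly in the second cohomology lattice. It needs no classification of hermitian lattices, no enumeration of primitive embeddings and no computer. It yields numerical conditions with $246$ solutions, including two involutions that are missing from the original tables.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible holomorphic symplectic (ihs) manifold, that is, a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form. A group of automorphisms of $X$ of prime order is \emph{non-symplectic} if it does not fix this form. In O'Grady's ten-dimensional deformation type $\OG$ there are no other groups of prime order, by a theorem of Giovenzana--Grossi--Onorati--Veniani \cite{GGOV}.

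Billi and Grossi \cite[Theorem 1.1]{BG} classify these groups by their invariant and coinvariant lattices in $H^2(X,\Z)$. In this paper we give a simpler proof of that theorem, for all primes, and we complete its list. The applications to cubic fourfolds in \cite{BG} are not discussed here.

\subsection{Automorphisms of ihs manifolds and lattices}

For $X$ of $\OG$ type, the Beauville--Bogomolov--Fujiki lattice $H^2(X,\Z)$ is isometric to
\[
\bL:=U^{3}\oplus E_8(-1)^{2}\oplus A_2(-1)
\]
by \cite{Rap}. This lattice has signature $(3,21)$. We write $w$ for its discriminant form, which is the form on $\Z/3\Z$ with value $-2/3$ on the generators. A subgroup $G\subset\bO(\bL)$ of prime order is called \emph{effective} if, for some $X$ of $\OG$ type and some marking $H^2(X,\Z)\cong\bL$, it is the image of a non-symplectic group of automorphisms. Its \emph{invariant lattice} is $\bL^G$ and its \emph{coinvariant lattice} is $\bL_G:=(\bL^G)^\perp$.

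Classifications in these terms go back to Nikulin's work on involutions \cite{Nik}. We refer to \cite{AST} for K3 surfaces, to \cite{BCS,BCMS,BNT} for $\mathrm{K3}^{[2]}$ type, and to \cite{Gro,GrM} for O'Grady's sixfolds. Brandhorst--Cattaneo \cite{BC} treat odd primes in all known deformation types, including $\OG$, and Muller \cite{Mul} extends their method to other orders. These last two papers also study conjugacy classes, a finer question that we do not address.

The proof in \cite{BG} extends $G$ to an even unimodular lattice of rank $26$ and lists about $150$ auxiliary pairs of lattices there. It then computes, case by case, the primitive embeddings of $A_2$ or $[2]$ in the invariant lattice and their complements. For odd primes the auxiliary list comes from \cite[Theorem 1.1]{BC}, which rests on the local classification of hermitian lattices over cyclotomic rings and on a local--global existence theorem for them.

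\subsection{Contents of the paper}

We denote by $q_K$ the discriminant form of an even lattice $K$. The remaining notation is recalled in Section \ref{sec:prel}.

\begin{definition}\label{def:pair}
Let $p$ be a prime and $1\le r\le 22$. A \emph{$p$-pair} is a pair $(T,S)$ of even lattices of signatures $(1,r-1)$ and $(2,22-r)$ such that one of them, $M$, is $p$-elementary and the other, $N$, satisfies $q_N\cong -q_M\oplus w$. Its \emph{type} is $(p,r,a,\delta,\varepsilon)$. Here $a$ and $\delta$ are the length and the parity of the $p$-part of $q_S$, and $\varepsilon=1$ if $M=S$, while $\varepsilon=-1$ if $M=T$.
\end{definition}

\begin{definition}\label{def:adm}
A tuple $(p,r,a,\delta,\varepsilon)$ with $1\le r\le22$, $a\ge0$ and $\varepsilon=\pm1$ is \emph{admissible} in the following cases. All congruences are modulo $8$.
\begin{enumerate}
\item[(I)] $p=2$ and $a\le\min(r,24-r)$. Moreover, setting $(n,\sigma)=(24-r,r-20)$ if $\varepsilon=1$ and $(n,\sigma)=(r,2-r)$ if $\varepsilon=-1$, one of the following holds:
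\begin{itemize}
\item $\delta=1$, $a\ge1$ and $\sigma\equiv a-2j$ for some $0\le j\le a$;
\item $\delta=0$, $a$ is even, $\sigma\equiv0$ and $a<24-n$;
\item $\delta=0$, $a$ is even, $\sigma\equiv4$ and $0<a<n$.
\end{itemize}
\item[(II)] $p$ is odd, $\delta=0$, and $24-r=m(p-1)$ with $m-a\in2\Z_{\ge0}$. Moreover $r\equiv4$ if $a=0$, and one of the following holds:
\begin{itemize}
\item $p=3$, $0\le a+\varepsilon\le r$, and $r\equiv2$ if $a+\varepsilon\in\{0,r\}$;
\item $p\ge5$, $\varepsilon=1$ and $a<r$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{theorem}[see Theorem \ref{thm:main}]
A subgroup $G\subset\bO(\bL)$ of prime order $p$ is effective if and only if $p\le23$ and $(\bL^G,\bL_G)$ is a $p$-pair of admissible type. Every admissible type comes from an effective group, and it determines both lattices up to isometry.
\end{theorem}

There are $176$ admissible types for $p=2$, $50$ for $p=3$ and $20$ for $p\ge5$. They are listed with explicit lattices in Appendix \ref{app}, and compared with the tables of \cite{BG} in Remark \ref{rem:compare}.

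Section \ref{sec:prel} collects the general facts on even lattices and ihs manifolds that we use. Section \ref{sec:class} contains the proof, which has three ingredients.
\begin{itemize}
\item Since $|\det\bL|$ is prime, the discriminant forms of two complementary primitive sublattices differ only by a sign and a summand $w$. This replaces all the computations of embeddings, and it treats the two kinds of involutions at once.
\item For odd $p$, the only further constraint is that $m-a$ is even and non-negative. It holds because $p^{m-a}$ is the square of a Pfaffian.
\item For odd $p$, all the coinvariant lattices arise, together with their isometries, as overlattices of $B_p\oplus A_{p-1}(-1)^{m-1}$. Here $B_p$ is the root lattice twisted by one explicit unit. This replaces the theory of hermitian lattices.
\end{itemize}

The tools are not new. The first point is a special case of Nikulin's gluing theory \cite[\S1.15]{Nik}. The constraint in the second is known; see \cite{AST} and \cite[\S2]{BNT}, where the parity statement is credited to Tari and Bayer-Fluckiger. Twists come from the work of Bayer-Fluckiger \cite{Bay} and Gross--McMullen \cite{GM}. The closest predecessor of our construction is due to Boissi\`ere--Camere--Mongardi--Sarti \cite{BCMS}. They obtain an automorphism of order $23$ in $\mathrm{K3}^{[2]}$ type by twisting with a unit found by computer, gluing, and applying the Torelli theorem. We observe that suitable units can be written down by hand, and that one unit for each prime produces the whole list.

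\section{Preliminaries}\label{sec:prel}

\subsection{Lattices}

Lattices are integral and non-degenerate. The root lattices $A_n,D_n,E_n$ are positive definite, $U$ is the hyperbolic plane, and $[k]$ is generated by a vector of square $k$. We write $K(k)$ for $K$ with its form multiplied by $k$, and exponents denote orthogonal sums.

An even lattice $K$ has a discriminant group $A_K=K^\vee/K$ and a discriminant form $q_K\colon A_K\to\Q/2\Z$. Finite quadratic forms are always non-degenerate. The \emph{length} of a form $q$ on a group $A$ is the minimal number of generators of $A$. The form, or a lattice having it as discriminant form, is \emph{$p$-elementary} if $pA=0$. The \emph{parity} $\delta(q)$ of a $p$-elementary form is $1$ if $p=2$ and $q$ takes a value outside $\Z/2\Z$, and it is $0$ otherwise. Finally, $\tau(q)\in\Z/8\Z$ is defined by the Gauss sum
\[
\sum_{x\in A}e^{\pi i q(x)}=\sqrt{|A|}\;e^{2\pi i\tau(q)/8}.
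\]
It is additive, $\tau(-q)=-\tau(q)$, and $\tau(w)=-2$. We use four standard facts.
\begin{enumerate}
\item[(L1)] An even lattice $K$ of signature $(n_+,n_-)$ has $\tau(q_K)\equiv n_+-n_-\pmod 8$ (Milgram's formula, \cite[Appendix 4]{MH}).
\item[(L2)] Even overlattices of $K$ correspond to isotropic subgroups $H\subset A_K$, and have discriminant form $H^\perp/H$ \cite[Proposition 1.4.1]{Nik}. Hence an isometry acting trivially on $A_K$ preserves every even overlattice and acts trivially on its discriminant group.
\item[(L3)] If $n_\pm\ge0$, $n_+-n_-\equiv\tau(q)\pmod 8$ and $n_++n_-$ exceeds the length of $q$, then there is an even lattice of signature $(n_+,n_-)$ with discriminant form $q$ \cite[Corollary 1.10.2]{Nik}.
\item[(L4)] An even indefinite lattice of rank at least $3$ whose discriminant group has square-free exponent is determined by its signature and discriminant form (a special case of \cite[Theorem 1.13.2]{Nik}).
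\end{enumerate}

The next lemma and part (i) of the following one are classical, see \cite[\S3.6]{Nik} and \cite[\S1]{RS}. We include the short proofs.

\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item[(i)] A $p$-elementary form is determined by its length $a$, its parity $\delta$ and its invariant $\tau$.
\item[(ii)] For $p=2$, the triples $(a,\delta,\tau)$ that occur are the following: $(0,0,0)$; $(a,0,0)$ and $(a,0,4)$ with $a>0$ even; and $(a,1,a-2j)$ with $a\ge1$ and $0\le j\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $p$ we are dealing with quadratic forms over $\F_p$. There are two of them in each positive dimension. One passes from one to the other by multiplying a diagonal coefficient by a non-square, and this changes the sign of the Gauss sum.

For $p=2$ and $\delta=0$ we are dealing with non-degenerate quadratic forms over $\F_2$. Their dimension is even. There are two of them in each positive even dimension, distinguished by the Arf invariant, which is the sign of the Gauss sum.

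For $\delta=1$ the bilinear form is not alternating, so it has an orthogonal basis $e_1,\dots,e_a$, and $q(e_i)=\pm\frac12$. If $j$ of these signs are negative, then $\tau=a-2j$. If $e_1,\dots,e_4$ have the same sign, replacing each of them by the sum of the other three reverses these four signs. So the form depends only on $a$ and on $j$ modulo $4$.
\end{proof}

We record a remark on rescaling. If $K$ is even and the $p$-part of $A_K$ is $(\Z/p\Z)^{\rk K}$, then $\frac1pK\subset K^\vee$, and hence
\begin{equation}\label{eq:rescale}
K=K'(p)\quad\text{for a lattice $K'$ of determinant prime to $p$.}
\end{equation}
The lattice $K'$ is even if and only if the $p$-part of $q_K$ has parity $0$. If $p=2$ and $K'$ is even with $|\det K'|=3$, then the $3$-part of $q_K$ is $2q_{K'}=-q_{K'}$.

\begin{lemma}\label{lem:exist}
Let $q$ be a $p$-elementary form of length $a$. Let $n_+\in\{1,2\}$, $n_-\ge0$ and $n=n_++n_-$.
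\begin{enumerate}
\item[(i)] Suppose $n_+-n_-\equiv\tau(q)\pmod 8$. An even lattice of signature $(n_+,n_-)$ with discriminant form $q$ exists if and only if $a\le n$ and, in case $a=n$ and $\delta(q)=0$, we have $\tau(q)=0$.
\item[(ii)] Suppose $p=2$ and $n_+-n_-\equiv\tau(q)-2\pmod 8$. An even lattice of signature $(n_+,n_-)$ with discriminant form $q\oplus w$ exists if and only if $a\le n$ and, in case $a=n$ and $\delta(q)=0$, we have $\tau(q)=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $a\le n$ is necessary. If $a<n$ we apply (L3). This is possible in (ii) as well: there $n\equiv\tau(q)\equiv a\pmod2$, so $n\ge a+2$ exceeds the length $\max(a,1)$ of $q\oplus w$.

Let $a=n$. By (L1) and Lemma \ref{lem:forms}(i), an even lattice of the given signature is a solution as soon as the $p$-part of its discriminant form is $p$-elementary of length $n$ and parity $\delta(q)$, and the remaining part is trivial in (i) and $w$ in (ii).

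If $\delta(q)=0$, then by \eqref{eq:rescale} the solutions are the lattices $K'(p)$, where $K'$ is even with trivial discriminant form in (i) and with discriminant form $-w$ in (ii). By (L1) and (L3), such a $K'$ exists exactly when $n_+-n_-$ is congruent modulo $8$ to $0$, respectively $2$. These are the stated conditions.

If $\delta(q)=1$, take $[2]^{n_+}\oplus[-2]^{n_-}$, and in (ii) replace one summand $[-2]$ by $[-6]$, whose $3$-part is $w$. There is such a summand. Otherwise $a=n_+\le2$ and $\tau(q)=a+2$, which Lemma \ref{lem:forms}(ii) excludes.
\end{proof}

\subsection{Automorphisms of ihs manifolds of OG10 type}

We use the following results on manifolds $X$ of $\OG$ type.
\begin{enumerate}
\item[(G1)] Every $\omega\in\bL_\C$ with $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$ spans $H^{2,0}(X)$ for some marked $X$ \cite[Theorem 8.1]{Huy}.
\item[(G2)] If $\NS(X)$ contains a class of positive square, then $X$ is projective \cite[Theorem 3.11 and Erratum]{Huy}.
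\item[(G3)] An isometry of $H^2(X,\Z)$ that preserves the orientation of positive definite $3$-spaces is a monodromy operator \cite{Ono}. If it also preserves the Hodge structure and a K\"ahler class, then it is induced by an automorphism \cite[Theorem 1.3]{Mar}.
\item[(G4)] The group $\Aut(X)$ acts faithfully on $H^2(X,\Z)$ \cite{MW}.
\end{enumerate}

\section{Classification of non-symplectic automorphisms of OG10}\label{sec:class}

Throughout this section $G=\langle g\rangle\subset\bO(\bL)$ has prime order $p$. We begin with the usual reduction to lattice theory; compare \cite[\S3]{BG} and \cite[\S6]{BCMS}.

\begin{proposition}\label{prop:effective}
The group $G$ is effective if and only if $\bL_G$ has signature $(2,\rk\bL_G-2)$.
\end{proposition}

\begin{proof}
Write $T=\bL^G$ and $S=\bL_G$. If $G$ is effective, the real and imaginary parts of the symplectic form span a positive plane in $S_\R$, and the average of a K\"ahler class is a positive vector in $T_\R$. This gives the signature.

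Conversely, assume that $S$ has this signature. We first find an eigenvector $\omega\in S_\C$ of $g$ with $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$ that is orthogonal to no non-zero vector of $S$. If $p=2$, take $\omega=x+iy$ for an orthonormal basis $x,y$ of a very general positive plane in $S_\R$. If $p$ is odd, the eigenspaces of $g$ in $S_\C$ are isotropic, and they are mutually orthogonal for the form $(x,\bar y)$. So in one of them, say $V$, the open set defined by $(\omega,\bar\omega)>0$ is not empty. A vector of $S$ orthogonal to $V$ is orthogonal to the Galois conjugates of $V$. These span $S_\C$, so the vector is zero. Hence a very general $\omega$ in the open set has the required property.

By (G1) there is a marked $X$ with period $\omega$, and $\NS(X)=T$ by the choice of $\omega$. Since $T$ contains a positive vector, (G2) gives an ample class $h\in T$. The Hodge isometry $g$ fixes $h$ and rotates the plane $\langle\operatorname{Re}\omega,\operatorname{Im}\omega\rangle$. By (G3) it is induced by an automorphism. This automorphism has order $p$ by (G4), and it does not fix $\omega$.
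\end{proof}

\begin{lemma}\label{lem:glue}
Let $T$ and $S$ be even lattices whose signatures add up to $(3,21)$. They can be embedded in $\bL$ as orthogonal complements of each other if and only if
\[
q_N\cong-q_M\oplus w
\]
for one of the two orderings $(M,N)$ of $T$ and $S$. In this case $\bL/(T\oplus S)\cong A_M$.
\end{lemma}

\begin{proof}
Given such embeddings, $H=\bL/(T\oplus S)$ is an isotropic subgroup of $A_T\oplus A_S$. It injects into both summands because $T$ and $S$ are primitive. Since $|A_T|\,|A_S|=3|H|^2$, it maps onto one of them, which we call $A_M$. Thus $H$ is the graph of an embedding of $-q_M$ in $q_N$. The image is non-degenerate, so $q_N\cong-q_M\oplus q'$ for some $q'$, and $q'\cong H^\perp/H\cong w$ by (L2).

Conversely, if $q_N\cong-q_M\oplus w$, the graph of the inclusion $A_M\to A_N$ defines an even overlattice of $T\oplus S$ in which $T$ and $S$ are primitive. Its discriminant form is $w$, so it is isometric to $\bL$ by (L4).
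\end{proof}

\begin{proposition}\label{prop:nec}
If $G$ is effective, then $(\bL^G,\bL_G)$ is a $p$-pair of admissible type.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:effective}, $T=\bL^G$ and $S=\bL_G$ have signatures $(1,r-1)$ and $(2,22-r)$ for some $1\le r\le22$. Order them as $(M,N)$ according to Lemma \ref{lem:glue}.

Let $p=2$. For $x\in\bL$ we have $2x=(x+gx)+(x-gx)\in T\oplus S$, so $M$ is $2$-elementary. In the notation of Definition \ref{def:adm} we have $\rk M=n$, $\rk N=24-n$ and $\tau(q_M)=\sigma$. Condition (I) is precisely the conjunction of the conditions in Lemma \ref{lem:forms}(ii) for $q_M$, in Lemma \ref{lem:exist}(i) for $M$, and in Lemma \ref{lem:exist}(ii) for $N$.

Let $p$ be odd. The characteristic polynomial of $g$ on $S$ is a power $\Phi_p^m$ of the cyclotomic polynomial, so $24-r=m(p-1)$. As $g$ has odd order, it acts trivially on $A_\bL\cong\Z/3\Z$. Therefore $(1-g)\bL^\vee\subset\bL\cap S_\Q=S$. The map $1-g$ factors through the orthogonal projection $\bL^\vee\to S^\vee$, which is onto because $S$ is primitive. Hence $g$ acts trivially on $A_S$. Since $1+g+\dots+g^{p-1}$ vanishes on $S^\vee$, we get $A_S\cong(\Z/p\Z)^a$ for some $a$. The group $A_M$ embeds in $A_S$, so $(T,S)$ is a $p$-pair.

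Now $g-g^{-1}$ maps $S^\vee$ into $S$. So $(x,y)\mapsto(gx-g^{-1}x,y)$ is an integral alternating form on $S^\vee$, and its determinant is the square of an integer. The absolute value of this determinant is
\[
|\det(g^2-1\mid S)|\cdot|A_S|^{-1}=\Phi_p(1)^m\,p^{-a}=p^{m-a}.
\]
Thus $m-a\in2\Z_{\ge0}$. If $a=0$, then (L1) for $S$ gives $r\equiv4\pmod8$.

If $p=3$, then $T$ is $3$-elementary of length $a+\varepsilon$, and the remaining conditions follow from (L1) and Lemma \ref{lem:exist}(i) for $T$. If $p\ge5$, then $w$ is not a summand of $q_S$, so $\varepsilon=1$ and $a\le r$. Suppose $a=r$. Then $m$ is even, because $r$ is, and $24=a+m(p-1)\le mp$. But for even $m$ the bound $m(p-1)\le22$ leaves only $m=2$, $p\le11$ and $m=4$, $p=5$, and in these cases $mp\le22$. Hence $a<r$.
\end{proof}

For the converse we need one lattice for each odd prime.

\begin{lemma}\label{lem:twist}
For every odd prime $p\le23$ there is an even lattice $B_p$ of signature $(2,p-3)$ with $|\det B_p|=p$ that has an isometry with characteristic polynomial $\Phi_p$.
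\end{lemma}

\begin{proof}
View $R=A_{p-1}(-1)$ as the set of vectors in $[-1]^p$ with coordinate sum zero. The cyclic shift $c$ acts on $R$ with characteristic polynomial $\Phi_p$. Given $f\in\Z[t]$, put $u=f(c+c^{-1})$ and consider the symmetric $c$-invariant form $(x,uy)$ on $R$. It is even, because $u$ is an integral combination of $\id$ and of the operators $c^k+c^{-k}$, and $(x,c^kx+c^{-k}x)=2(x,c^kx)$. Its determinant is $\pm p$ if $u$ is invertible on $R$. The space $R_\R$ is the orthogonal sum of negative definite planes, indexed by $1\le j\le(p-1)/2$, on which $u$ is the scalar $f(2\cos(2\pi j/p))$. So it suffices to make $u$ invertible and exactly one of these scalars negative.

For $d\ge3$ let $\Psi_d$ be the minimal polynomial of $2\cos(2\pi/d)$, so that $\Psi_d(z+z^{-1})=z^{-\varphi(d)/2}\Phi_d(z)$. Let $\zeta$ be a primitive $p$-th root of unity. If $p\nmid d$, then $\Phi_d(\zeta)$ divides the unit $(1-\zeta^d)/(1-\zeta)$ of $\Z[\zeta]$, and hence $\Psi_d(c+c^{-1})$ is invertible on $R$. On $[0,\frac12]$ the function $\Psi_d(2\cos2\pi x)$ starts positive and changes sign exactly at the reduced fractions with denominator $d$. The following choices therefore work.
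\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
\toprule
p&f&\text{set where }f(2\cos2\pi x)<0&\text{the only }j/p\text{ in it}\\
\midrule
3,\ 5&\Psi_4&(\frac14,\frac12]&\frac13,\ \frac25\\
7,\ 11,\ 13,\ 17&\Psi_3\Psi_4&(\frac14,\frac13)&\frac27,\ \frac3{11},\ \frac4{13},\ \frac5{17}\\
19&\Psi_4\Psi_6&(\frac16,\frac14)&\frac4{19}\\
23&-\Psi_8\Psi_{10}\Psi_{18}&[0,\frac1{18})\cup(\frac1{10},\frac18)\cup(\frac5{18},\frac3{10})\cup(\frac38,\frac7{18})&\frac1{23}\\
\bottomrule
\end{array}
\]
\end{proof}

\begin{proposition}\label{prop:suf}
Every admissible tuple is the type of $(\bL^G,\bL_G)$ for some effective group $G$.
\end{proposition}

\begin{proof}
It suffices to find a $p$-pair $(T,S)$ of the given type, and an isometry $\rho$ of $S$ of order $p$ that fixes no non-zero vector and acts trivially on $A_S$. Indeed, Lemma \ref{lem:glue} then embeds $T$ and $S$ in $\bL$ as orthogonal complements, and $\id\oplus\rho$ extends to $\bL$ by (L2). The extension has invariant lattice $T$ and coinvariant lattice $S$. It generates an effective group by Proposition \ref{prop:effective}.

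Let $p=2$. By (I) and Lemma \ref{lem:forms}(ii) there is a $2$-elementary form $q$ with invariants $(a,\delta,\sigma)$. By (I) and Lemma \ref{lem:exist} there are lattices $M$ and $N$ of the required signatures with discriminant forms $q$ and $-q\oplus w$. For $N$ the hypothesis of that lemma holds because $n_+-n_-=-18-\sigma\equiv\tau(-q)-2\pmod8$. If $\varepsilon=1$ we take $\rho=-\id$. If $\varepsilon=-1$, the argument above extends $\id_N\oplus(-\id_M)$ to $\bL$, and the negative of this extension generates the required group.

Let $p$ be odd. We have $p\le23$, since $m(p-1)=24-r$ lies between $2$ and $23$. Consider
\[
S_0=B_p\oplus A_{p-1}(-1)^{m-1}.
\]
It has signature $(2,22-r)$ and discriminant group $(\Z/p\Z)^m$. Let $\rho$ act on each summand with characteristic polynomial $\Phi_p$. The group $\Z/p\Z$ has no automorphism of order $p$, so $\rho$ acts trivially on $A_{S_0}$. By (L2), an isotropic line in $A_{S_0}$ gives a $\rho$-stable $p$-elementary overlattice of length $m-2$, and $\rho$ acts trivially on its discriminant group.

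We repeat this step until the length is $a$. An isotropic line exists whenever the length is at least $3$, as for every quadratic form over $\F_p$. The step from length $2$ to length $0$ is needed only if $a=0$. In that case $r\equiv4\pmod8$, so the form of length $2$ has $\tau=0$. By Lemma \ref{lem:forms}(i) it is $q_{U(p)}$, which has an isotropic line. This constructs $S$ and $\rho$.

It remains to find $T$. If $\varepsilon=1$, put $q'=-q_S\oplus w$. If $\varepsilon=-1$, then $p=3$ and $a\ge1$, and we can write $q_S\cong-q'\oplus w$ for some $q'$. Indeed, for $a\ge2$ a non-degenerate form over $\F_3$ represents every non-zero value, while for $a=1$ we have $r\equiv2\pmod8$, so $\tau(q_S)=-2$ and $q_S\cong w$. For both signs,
\[
\tau(q')\equiv-(r-20)-2\equiv2-r\pmod8 .
\]
We need an even lattice $T$ of signature $(1,r-1)$ with discriminant form $q'$. For $p=3$ the length of $q'$ is $a+\varepsilon$, and $T$ exists by (II) and Lemma \ref{lem:exist}(i). For $p\ge5$ the length $\max(a,1)$ is smaller than the even number $r$, and $T$ exists by (L3).
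\end{proof}

\begin{proposition}\label{prop:unique}
A $p$-pair of admissible type is determined up to isometry by its type.
\end{proposition}

\begin{proof}
The type gives both signatures, and the length and parity of $q_M$. So it determines $q_M$ by (L1) and Lemma \ref{lem:forms}(i), and hence also $q_N$. Let $K$ be one of the two lattices. If $\rk K\ge3$, then $K$ is indefinite and (L4) applies. If $\rk K=1$, its determinant determines it.

Let $\rk K=2$. Then $p-1$ divides $2$ or $22$, so $p\in\{2,3,23\}$. We use the reduction of binary forms. For $p\le3$, by \eqref{eq:rescale} we have $K=K'(p)$ or $K=K'$ with $|\det K'|\in\{1,3\}$, according to whether the $p$-part of $A_K$ has length $2$ or not. Thus $K'$ is one of
\[
U,\quad A_2,\quad[1]\oplus[\pm1],\quad[1]\oplus[3],\quad[1]\oplus[-3],\quad[-1]\oplus[3].
\]
Signature, determinant and parity distinguish all of these except the last two. Those give $K=[2]\oplus[-6]$ and its negative, and only the former has $3$-part $w$.

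For $p=23$ we have $\det K=-69$. The reduced even Gram matrices of this determinant are $\pm\left(\begin{smallmatrix}-2&1\\1&34\end{smallmatrix}\right)$ and $\pm\left(\begin{smallmatrix}-6&3\\3&10\end{smallmatrix}\right)$. The second matrix has the vector $(1,-1)$ of square $-2$, so it is equivalent to the first. Again the $3$-part fixes the sign.
\end{proof}

\begin{theorem}\label{thm:main}
A subgroup $G\subset\bO(\bL)$ of prime order $p$ is effective if and only if $p\le23$ and $(\bL^G,\bL_G)$ is a $p$-pair of admissible type. Every admissible type comes from an effective group, and it determines both lattices up to isometry.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{prop:nec}, since admissibility forces $p\le23$. It is sufficient by Proposition \ref{prop:effective}. The last sentence is Propositions \ref{prop:suf} and \ref{prop:unique}.
\end{proof}

\begin{remark}
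In \cite{BG} one assumes that $G$ acts non-trivially on some period, and asks whether $G\subset\Aut(X)$ for some marked $X$. This is the same question. The assumption gives a positive plane in $\bL_G\otimes\R$, and the inclusion gives a positive vector in $\bL^G\otimes\R$, so $G$ is effective by Proposition \ref{prop:effective}.
\end{remark}

\begin{remark}\label{rem:compare}
For $p=2$ the group $A_\bL$ is the $3$-part of $A_N$, so $g$ acts on it by $\varepsilon$. The $88$ types with $p=2$ and $\varepsilon=1$ correspond to the $88$ rows of Table 6 in the arXiv version of \cite{BG}, and the $70$ types with $p$ odd to the $70$ rows of its Table 9. Some entries of the tables there are misprinted; for instance, the two ranks in row 7 of Table 6 add up to $16$. Table 7, which treats $p=2$ and $\varepsilon=-1$, has $86$ rows, whereas there are $88$ admissible types. The missing types have $(r,a,\delta)=(6,2,0)$ and $(22,2,0)$, and the corresponding pairs $(\bL^G,\bL_G)$ are
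\[
\bigl(U\oplus D_4(-1),\ U^2\oplus E_8(-1)\oplus D_4(-1)\oplus A_2(-1)\bigr),\qquad
\bigl(U\oplus E_8(-1)^2\oplus D_4(-1),\ A_2(2)\bigr).
\]
Both can be checked directly with Lemma \ref{lem:glue}, since $q_{D_4}=-q_{D_4}$ and $q_{A_2(2)}\cong q_{D_4}\oplus w$. They have to be added to the list in \cite[Theorem 1.1]{BG}.
\end{remark}

\appendix
\section{Tables of invariant and coinvariant lattices}\label{app}

We list the solutions of Definition \ref{def:adm}, with models for $T=\bL^G$ and $S=\bL_G$. Nothing in this appendix is used in the proof.

We write $\bar K=K(-1)$. The symbol $[c_1,\dots,c_k]$ denotes the tridiagonal Gram matrix with diagonal $c_1,\dots,c_k$ and adjacent entries $1$. Each occurrence of $V$ stands for $U$ or $U(p)$, and each occurrence of $i$ or $j$ for a non-negative integer. For a given type, choose among the indicated models a lattice $T$ of rank $r$ and a lattice $S$ of rank $24-r$ whose $p$-parts have parity $\delta$ and length $a$. For $p=3$ the length for $T$ is $a+\varepsilon$ instead. The models have the correct signature and the correct discriminant form away from $p$. So by (L1), Lemma \ref{lem:forms}(i) and Proposition \ref{prop:unique}, every such choice gives the pair of that type.

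\subsection{$p=2$}

For $\delta=1$ the admissible types are those with $1\le r\le22$, $a\equiv r\pmod2$ and $a_0\le a\le\min(r,24-r)$, where $a_0$ is as follows.
\[
\begin{array}{lccccccccc}
\toprule
r\bmod8&1&2&3&4&5&6&7&0&\text{number of types}\\
\midrule
a_0\text{ for }\varepsilon=1&3&2&1&2&1&2&3&4&70\\
a_0\text{ for }\varepsilon=-1&1&2&1&2&3&4&3&2&69\\
\bottomrule
\end{array}
\]
Let $P$ stand for $[2]$ or $U\oplus\bar E_8^i\oplus C$ with $C\in\{0,\bar D_4,\bar D_6,\bar E_7\}$. The models are obtained by adding copies of $[-2]$ to the following lattices.
\[
\begin{array}{rll}
\toprule
\varepsilon&T&S\\
\midrule
1&[2]\oplus[-6]\ \text{ or }\ P\oplus\bar A_2&[2]^2\ \text{ or }\ U\oplus P\\
-1&P&[2]^2\oplus[-6],\ \ [2]^2\oplus\bar A_2\ \text{ or }\ U\oplus P\oplus\bar A_2\\
\bottomrule
\end{array}
\]

For $\delta=0$ there are $18$ types with $\varepsilon=1$ and $19$ with $\varepsilon=-1$. Each $W$ stands for $\bar E_8$, $\bar D_4^2$ or $\bar E_8(2)$.
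{\small
\[
\begin{array}{rrlll}
\toprule
\varepsilon&r&a&T&S\\
\midrule
1&4&0,2&V\oplus\bar A_2&U\oplus V\oplus\bar E_8^2\\
&8&2,4&V\oplus\bar D_4\oplus\bar A_2&U\oplus V\oplus\bar E_8\oplus\bar D_4\\
&8&6,8&V\oplus\bar E_6(2)&U\oplus V\oplus\bar D_4^3\\
&12&0,2,4,6,8,10&V\oplus W\oplus\bar A_2&U\oplus V\oplus W\\
&16&2,4,6&V\oplus W\oplus\bar D_4\oplus\bar A_2&V\oplus V\oplus\bar D_4\\
&20&0,2,4&V\oplus W\oplus\bar E_8\oplus\bar A_2&V\oplus V\\
\midrule
-1&2&0,2&V&U\oplus V\oplus\bar E_8^2\oplus\bar A_2\\
&6&2,4&V\oplus\bar D_4&U\oplus V\oplus\bar E_8\oplus\bar D_4\oplus\bar A_2\\
&10&0,2,4,6,8,10&V\oplus W&U\oplus V\oplus W\oplus\bar A_2\\
&14&2,4,6&V\oplus W\oplus\bar D_4&V\oplus V\oplus\bar D_4\oplus\bar A_2\\
&14&8,10&V\oplus W\oplus\bar D_4&V\oplus V\oplus\bar E_6(2)\\
&18&0,2,4&V\oplus W\oplus\bar E_8&V\oplus V\oplus\bar A_2\\
&22&2&U\oplus\bar E_8^2\oplus\bar D_4&A_2(2)\\
\bottomrule
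\end{array}
\]}

\subsection{$p\ge3$}

For $p=3$ there are $26$ types with $\varepsilon=1$ and $24$ with $\varepsilon=-1$. The values of $a$ are as follows.
{\small
\[
\begin{array}{l|c|c|c|c|c|c|c|c|c|c|c}
r&2&4&6&8&10&12&14&16&18&20&22\\
\hline
\varepsilon=1&1&0,2&1,3&2,4,6&1,3,5,7&0,2,4,6&1,3,5&2,4&1,3&0,2&1\\
\varepsilon=-1&1,3&2,4&3,5&2,4,6,8&1,3,5,7&2,4,6&3,5&2,4&1,3&2&\text{none}
\end{array}
\]}
Up to adding copies of $\bar A_2$, the lattice $T$ is $U\oplus\bar E_8^i\oplus\bar E_6^j$, $U(3)$ or $U(3)\oplus E_6^\vee(-3)$, and the lattice $S$ is $A_2$ or $U^2\oplus\bar E_8^i\oplus\bar E_6^j$.

For $p\ge5$ there are $20$ types.
{\small
\[
\begin{array}{rlll}
\toprule
p&(r,a)&T&S\\
\midrule
5&(4,1),(8,2),(12,1),(12,3),(16,2),(20,1)&[2,-2]\oplus\bar E_8^i\oplus\bar A_4^j\oplus\bar A_2&B_5\oplus\bar E_8^i\oplus\bar A_4^j\\
5&(4,3),(8,4)&U(5)\oplus[-4,-4]\oplus\bar A_4^j&B_5\oplus\bar E_8^i\oplus\bar A_4^j\\
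7&(6,1),(6,3)&V\oplus[-2,-4]\oplus\bar A_2&U\oplus V\oplus\bar E_8\oplus\bar A_6\\
7&(12,0),(12,2)&V\oplus\bar E_8\oplus\bar A_2&U\oplus V\oplus\bar E_8\\
7&(18,1)&U\oplus\bar E_8\oplus\bar A_6\oplus\bar A_2&B_7\\
11&(4,0),(4,2)&V\oplus\bar A_2&U\oplus V\oplus\bar E_8^2\\
11&(14,1)&U\oplus\bar A_{10}\oplus\bar A_2&B_{11}\\
13&(12,1)&[6,-2]\oplus\bar E_8\oplus\bar A_2&B_{13}\\
17&(8,1)&U\oplus[-2,-2,-4,-2]\oplus\bar A_2&B_{17}\\
19&(6,1)&U\oplus[-2,-10]\oplus\bar A_2&B_{19}\\
23&(2,1)&[-2,34]&B_{23}\\
\bottomrule
\end{array}
\]}

\end{document}
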